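\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\iR}{\mathbb{R}}
\newcommand{\iN}{\mathbb{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dv}{\mathrm{div}\,}
\newenvironment{proof}{\noindent{\em Proof.}}{\hfill$\square$\medbreak}

\begin{document}
\begin{center}
{\bf\Large Best constants in the decay estimates for non-local in time subdiffusion equations in $\iR^d$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the best constants in the $L_q$--$L_r$ decay estimates of Kemppainen, Siljander, Vergara and Zacher for subdiffusion equations with a memory kernel of type $\mathcal{PC}$. For every kernel, every time and all $1\le q<r\le\infty$, the norm of the solution operator lies between the norms of the heat operator and of the resolvent of the Laplacian having the same mean square displacement. Both bounds are optimal, and we characterize the kernels that attain them as $t\to\infty$. The upper bound holds with the same constant for equations in divergence form with bounded measurable coefficients depending on time and space. The main tool is a comparison theorem: the $L_q$--$L_r$ norm of a mixture of heat operators increases with the mixing measure in the convex order.
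\end{abstract}

\section{Introduction and main results}
This paper is concerned with sharp forms of the decay estimates for the Cauchy problem
\begin{equation}\label{eq}
\partial_t\big(k\ast[u-u_0]\big)-\Delta u=0,\quad t>0,\ x\in\iR^d,\qquad u|_{t=0}=u_0.
\end{equation}
We write $\ast$ for convolution in time on $\iR_+$, $\star$ for convolution on $\iR^d$, and $|\cdot|_r$ for the norm of $L_r(\iR^d)$. Our only assumption on the kernel is the following.
\begin{itemize}
\item[{\bf($\mathcal{PC}$)}] $k,l\in L_{1,loc}(\iR_+)$, $k$ is nonnegative and nonincreasing, and $k\ast l=1$ on $(0,\infty)$.
\end{itemize}
With $g_\alpha(t)=t^{\alpha-1}/\Gamma(\alpha)$, the pair $(k,l)=(g_{1-\alpha},g_\alpha)$, $0<\alpha<1$, describes time-fractional diffusion, and the pair
\begin{equation}\label{ultra}
k(t)=\int_0^1g_\alpha(t)\,d\alpha,\qquad l(t)=\int_0^\infty\frac{e^{-st}}{1+s}\,ds
\end{equation}
describes ultraslow diffusion.

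Let $Z$ be the fundamental solution of (\ref{eq}) and $S(t)u_0=Z(t)\star u_0$ the solution operator. Throughout the paper,
\[
L(t)=(1\ast l)(t),\qquad 1\le q<r\le\infty,\qquad \beta=\frac d2\Big(\frac1q-\frac1r\Big),
\]
and $\|\cdot\|_{q,r}\in[0,\infty]$ is the operator norm from $L_q(\iR^d)$ to $L_r(\iR^d)$. The mean square displacement of $Z(t)$ is $2dL(t)$, see \cite[Lemma 2.1]{KSVZ}.

\smallbreak
{\bf Known results.} Kemppainen, Siljander, Vergara and Zacher \cite[Theorem 5.1]{KSVZ} proved that
\begin{equation}\label{old}
\|S(t)\|_{q,r}\le C\,L(t)^{-\beta},\qquad 1<q<r<\infty,\quad\beta\le1,
\end{equation}
together with a weak type estimate for $q=1$, $\beta=1$. Their proof uses Mihlin's theorem and leaves $C$ unspecified. They showed that the corresponding $L_2$-rates are optimal if $k(t)L(t)$ stays away from zero, and suggested that better estimates may hold otherwise \cite[Remarks 4.1 and 5.1]{KSVZ}.

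These estimates were extended to the fractional Laplacian in \cite{KSZ}, \cite{PV}. For the time-fractional equation, rates and profiles in all $L_r$-norms are studied in \cite{CQW}. Two-sided bounds for $Z$, under scaling or tail conditions on the kernel and up to unspecified constants, are given in \cite{CKKW}, \cite{CK}. For the heat equation the best constants follow from the sharp Young inequality \cite{Be}, \cite{BL}; see \cite{CL} for an extension to viscous conservation laws. We are not aware of a published counterpart for (\ref{eq}).

\smallbreak
{\bf Best constants in the general subdiffusion case.} Define the heat constant and the resolvent constant by
\[
C_H=\|e^{\Delta}\|_{q,r},\qquad C_R=\|(1-\Delta)^{-1}\|_{q,r}.
\]
They depend only on $d,q,r$. Our main result, Theorem \ref{main}, states that for every $(k,l)\in\mathcal{PC}$, every $d\in\iN$ and all $1\le q<r\le\infty$,
\begin{equation}\label{new}
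\max\big\{C_H\,L(t)^{-\beta},\ C_R\,k(t)^{\beta}\big\}\ \le\ \|S(t)\|_{q,r}\ \le\ C_R\,L(t)^{-\beta},\qquad t>0.
\end{equation}
Here $\infty\cdot0=0$. By the classical mapping properties of the Bessel potential, $C_R$ is finite exactly when
\begin{equation}\label{range}
\beta<1,\qquad\mbox{or}\qquad\beta=1\ \mbox{ and }\ 1<q<r<\infty.
\end{equation}
Thus $L(t)^{-\beta}$ is the exact order of the operator norm for every kernel in this range. Outside the range, $S(t)$ is unbounded whenever $k(t)>0$.

None of the constants in (\ref{new}) can be improved. In fact, under (\ref{range}) we show in Theorem \ref{extremal} that, as $t\to\infty$,
\begin{align*}
L(t)^\beta\|S(t)\|_{q,r}\to C_R\quad&\Longleftrightarrow\quad k(t)L(t)\to1,\\
L(t)^\beta\|S(t)\|_{q,r}\to C_H\quad&\Longleftrightarrow\quad k(t)L(t)\to0.
\end{align*}
The first case occurs for the pair (\ref{ultra}), and the second when its two kernels are interchanged. The best constant in the weak type estimate is found in Theorem \ref{weak}.

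\smallbreak
{\bf Mixtures of heat kernels.} The upper bound in (\ref{new}) compares $S(t)$ with $(1-L(t)\Delta)^{-1}$. The corresponding inequality between Fourier symbols is due to Vergara and Zacher \cite{VZ}. It settles the cases $q=2$, $r=2$ and $q=r'$, but an inequality between symbols does not in general pass to other norms. Nor can one compare the concentrations of the two convolution kernels, since they have equal mass and equal second moment.

We use instead that both operators have the form $\int e^{\tau\Delta}\,d\mu(\tau)$. Theorem \ref{comparison} shows that the norm of such an operator increases with $\mu$ in the convex order. The key step is to prove that the maximizers of a damped variational problem are log-convex functions of $|x|^2$. We measure the failure of this property by a number which the heat flow does not increase and which the Euler--Lagrange equations contract.

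Some ingredients are borrowed. Damping by a Gaussian factor appears in Lieb \cite{Lieb}, and the use of maximum principles to propagate convexity properties is familiar from Korevaar \cite{Ko}. Our argument at the endpoint $q=1$ is the one used for entropies of Gaussian mixtures by Eskenazis, Nayar and Tkocz \cite{ENT}.

\smallbreak
{\bf Weak solutions.} For the time-fractional equation with $\Delta$ replaced by $\dv(A(t,x)\nabla\,\cdot)$, the energy method of \cite[Theorem 6.1]{KSVZ} gives the $L_2$-rate $t^{-\alpha d/(d+4)}$, and it is asked there whether this is optimal. Ignat \cite{Ig} recently obtained the optimal rate for $d=1$, also for some nonlinear equations. Combining (\ref{new}) with classical symmetrization, we prove in Theorem \ref{rough} that
\[
|u(t)|_r\le C_R\,\big(\nu L(t)\big)^{-\beta}|u_0|_q
\]
in every dimension, for every kernel of type $\mathcal{PC}$ and every bounded measurable $A$ with ellipticity constant $\nu$. The constant is again the best possible.

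\medbreak
Section 2 collects the properties of the mixing measure of $Z$. Section 3, which does not involve the memory kernel, contains the comparison theorem. In Section 4 we prove (\ref{new}), identify the extremal kernels and discuss examples. Weak solutions are treated in Section 5.

\section{The fundamental solution $Z$ and its mixing measure}
Let $H(\tau,x)=(4\pi\tau)^{-d/2}e^{-|x|^2/4\tau}$, and let $\varphi(\lambda)=\lambda\hat k(\lambda)=1/\hat l(\lambda)$, the hat denoting the Laplace transform. We recall the following facts from \cite[Section 2]{KSVZ} and \cite[Section 4.5]{Pr}. For $\tau\ge0$ the function $e^{-\tau\varphi}$ is the Laplace transform of a measure $m_\tau\ge0$ on $\iR_+$. For fixed $t>0$, the propagation function $w(t,\tau)=m_\tau([0,t))$ is the tail $\mu_t((\tau,\infty))$ of a probability measure $\mu_t$ on $(0,\infty)$. Finally,
\begin{equation}\label{sub}
Z(t,x)=\int_0^\infty H(\tau,x)\,d\mu_t(\tau).
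\end{equation}

For a finite measure $\mu\ge0$ on $(0,\infty)$ put
\[
I_\mu(a)=\int(a-\tau)_+\,d\mu(\tau)=\int_0^a\mu((0,\tau])\,d\tau,\qquad a>0.
\]
We write $\mu\preceq\mu'$ if $I_\mu\le I_{\mu'}$. For probability measures with the same finite mean this is the usual convex order. If $\Phi$ is convex on $(0,\infty)$ and $\Phi(\infty)=0$, then $\Phi(\tau)=\int(a-\tau)_+\Phi''(da)$, and hence
\begin{equation}\label{convexrep}
\int\Phi\,d\mu=\int I_\mu(a)\,\Phi''(da).
\end{equation}
Let $\delta_a$ be the Dirac measure at $a$ and $\cE_a=a^{-1}e^{-\tau/a}d\tau$ the exponential law with mean $a$.

\begin{lemma}\label{mixing}
Let $(k,l)\in\mathcal{PC}$, $t>0$ and $L=L(t)$. For $\tau,\sigma\ge0$ the following hold.
\begin{itemize}
\item[(i)] $w(t,\tau+\sigma)\le w(t,\tau)w(t,\sigma)$ and $w(t,\tau)\le e^{-\tau k(t)}$.
\item[(ii)] The first two moments of $\mu_t$ are $L$ and $2(1\ast l\ast l)(t)$.
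\item[(iii)] $\int_\tau^\infty w(t,\rho)\,d\rho\le Le^{-\tau/L}$ and $\mu_t((0,\tau])\le\tau/L$.
\item[(iv)] $\delta_L\preceq\mu_t\preceq\cE_L$. If $k(t)>0$, then also $\cE_{1/k(t)}\preceq\mu_t$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The first inequality follows from $m_{\tau+\sigma}=m_\tau\ast m_\sigma$. For the second, let $\Pi=-dk$, so that
\[
\varphi(\lambda)=k(\infty)+\int_{(0,\infty)}(1-e^{-\lambda\rho})\,d\Pi(\rho).
\]
Splitting the integral at $t$, we see that $m_\tau$ is the convolution of a probability measure on $\iR_+$ with
\[
e^{-\tau k(t-)}\sum_{j\ge0}\frac{\tau^j}{j!}\big(\Pi|_{[t,\infty)}\big)^{\ast j}.
\]
The latter measure gives $[0,t)$ the mass $e^{-\tau k(t-)}\le e^{-\tau k(t)}$.

(ii) As functions of $t$, the integrals $\int_0^\infty w(t,\tau)\,d\tau$ and $\int_0^\infty\tau w(t,\tau)\,d\tau$ are nondecreasing and left-continuous. Their Laplace transforms are $\hat l/\lambda$ and $\hat l^{\,2}/\lambda$. Hence they equal $1\ast l$ and $1\ast l\ast l$.

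(iii) Let $Y(\tau)=\int_\tau^\infty w(t,\rho)\,d\rho$. By (i) and (ii), $Y(0)=L$ and
\[
L-\tau\le Y(\tau)\le L\,w(t,\tau).
\]
This gives the second claim. Since $Y'=-w(t,\cdot)\le-Y/L$ a.e., it also gives the first.

(iv) Jensen's inequality yields $\delta_L\preceq\mu_t$. By (iii),
\[
I_{\mu_t}(a)=a-L+Y(a)\le a-L+Le^{-a/L}=I_{\cE_L}(a).
\]
The last assertion follows from $\mu_t((0,\tau])\ge1-e^{-\tau k(t)}$.
\end{proof}

The first inequality in (i) is the ``new better than used'' property of reliability theory, and its consequences (iii) and $\mu_t\preceq\cE_L$ are classical there \cite{MP}. For the time-fractional kernel see also Simon \cite{Si}.

\section{Mixtures of heat kernels}
We call a function on $\iR^d$ {\em symmetric decreasing} if it is a nonnegative, nonincreasing function of $|x|$. The convolution of two such functions is again symmetric decreasing. We also use that sums and integrals of log-convex functions are log-convex.

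\subsection{Log-convexity in $|x|^2$ and the heat flow}
For $\Lambda>0$ let $\cR_\Lambda$ be the set of positive, bounded, smooth, symmetric decreasing functions $F$ for which $e^{\Lambda|x|^2}F(x)$ is log-convex on $\iR^d$. Given $F\in\cR_\Lambda$, write
\[
F(x)=e^{-\phi(s)},\quad s=|x|^2,\qquad p_F(s)=\phi'(s),\qquad n_F(s)=s\phi''(s).
\]
The smooth even function $h(\rho)=\phi(\rho^2)$ satisfies
\begin{equation}\label{h}
2p_F+4n_F=h''(\rho)\le2\Lambda,\qquad 2p_F=\frac{h'(\rho)}\rho=\int_0^1h''(\theta\rho)\,d\theta.
\end{equation}
So $p_F$ and $n_F$ extend continuously to $s=0$, and
\begin{equation}\label{pn}
n_F(0)=0,\qquad0\le p_F\le\Lambda,\qquad n_F\le\Lambda/2.
\end{equation}
We define
\[
\kappa(F)=\inf\{\kappa\ge0:\ n_F\le\kappa\,p_F\ \mbox{on}\ \iR_+\}\in[0,\infty].
\]
In particular, $\kappa(F)=0$ means that $F$ is a log-convex function of $s$.

\begin{lemma}\label{flow}
Let $F\in\cR_\Lambda$ and $K=\sum_{i=1}^mc_iH(\tau_i)$ with $c_i,\tau_i>0$. Then $K\star F\in\cR_\Lambda$ and $\kappa(K\star F)\le\kappa(F)$.
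\end{lemma}
\begin{proof}
For each $y$ the function $e^{\Lambda|x|^2}F(x-y)$ is log-convex in $x$. Hence $F_\tau=H(\tau)\star F$ and $K\star F$ belong to $\cR_\Lambda$. We may assume that $\kappa=\kappa(F)$ is finite.

Put $F_0=F$, $p(\tau,s)=p_{F_\tau}(s)$ and $n(\tau,s)=n_{F_\tau}(s)$. Since $F$ is smooth and bounded, $F_\tau$ and its spatial derivatives are continuous up to $\tau=0$. By (\ref{h}), $p$ and $n$ are continuous on $\iR_+\times\iR_+$. They are smooth for $\tau,s>0$. The heat equation for $F_\tau=e^{-\phi(\tau,s)}$ reads
\[
\phi_\tau=4sp_s+2dp-4sp^2.
\]
Differentiating once and twice in $s$ gives
\begin{align*}
p_\tau&=4sp_{ss}+(2d+4-8sp)p_s-4p^2,\\
p_{s\tau}&=4sp_{sss}+(2d+8-8sp)p_{ss}-16pp_s-8sp_s^2.
\end{align*}
In terms of $n=sp_s$ and $\mathcal L=4s\,\partial_s^2+(2d-8sp)\partial_s$, these equations become
\[
p_\tau-\mathcal Lp=\frac{4n}s-4p^2,\qquad n_\tau-\mathcal Ln=-\frac{2dn}s-8pn-8n^2.
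\]
Therefore $W=n-\kappa p$ satisfies
\begin{equation}\label{W}
W_\tau-\mathcal LW=-(2d+4\kappa)\frac ns-8n^2-4p\,(2n-\kappa p).
\end{equation}
At a point where $W>0$ we have $n>\kappa p\ge0$, so the right-hand side of (\ref{W}) is nonpositive.

By (\ref{pn}) and the choice of $\kappa$, we have $W\le\Lambda/2$ everywhere, and $W\le0$ if $\tau=0$ or $s=0$. Suppose that for some $T,\eta>0$ the function $W-\eta(s+(2d+1)\tau)$ is positive somewhere in $[0,T]\times\iR_+$. It then attains a positive maximum at a point with $\tau,s>0$. There $W>0$, $W_s=\eta$ and $W_{ss}\le0$, and thus
\[
(2d+1)\eta\le W_\tau\le\mathcal LW\le(2d-8sp)\eta\le2d\eta.
\]
This is impossible. Hence $W\le0$, that is, $\kappa(F_\tau)\le\kappa$ for all $\tau>0$.

Finally, let $U=K\star F$, $\pi_i=c_iF_{\tau_i}/U$ and $p_i=p(\tau_i,\cdot)$. Then $\sum\pi_i=1$, $p_U=\sum\pi_ip_i$, and
\[
p_U'=\sum\pi_ip_i'-\sum\pi_i(p_i-p_U)^2\le\sum\pi_ip_i'.
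\]
Multiplying by $s$ gives $n_U\le\kappa p_U$.
\end{proof}

\begin{lemma}\label{convex}
Let $F,G\in\cR_\Lambda$ satisfy $\kappa(F)=\kappa(G)=0$ and $F+G\le Ce^{-\varepsilon|x|^2}$ for some $C,\varepsilon>0$. Then $\Phi(\tau)=\int(H(\tau)\star F)\,G\,dx$ is convex on $(0,\infty)$.
\end{lemma}
\begin{proof}
Fix $\tau>0$. The Schwartz functions $H(\tau/2)\star F$ and $H(\tau/2)\star G$ have the form $a(|x|^2)$ and $b(|x|^2)$. By Lemma \ref{flow}, $a$ and $b$ are log-convex, hence convex. The derivative $\Phi''(\tau)$ is the integral of the product of the Laplacians of these two functions. So, with a constant $c_d>0$,
\begin{align*}
\Phi''(\tau)&=c_d\int_0^\infty(4sa''+2da')(4sb''+2db')\,s^{d/2-1}ds\\
&=16c_d\int_0^\infty a''b''s^{d/2+1}ds+8d\,c_d\int_0^\infty\big(s^{d/2}a'b'\big)'ds.
\end{align*}
The last integral vanishes, and the preceding one is nonnegative.
\end{proof}

\subsection{$L_q$--$L_r$ norms and the convex order}
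For a finite measure $\mu\ge0$ on $(0,\infty)$ let
\[
K_\mu=\int H(\tau)\,d\mu(\tau),\qquad T_\mu f=K_\mu\star f,\qquad N(\mu)=\|T_\mu\|_{q,r}.
\]
By a {\em profile} we mean a function
\[
\Phi_{f,g}(\tau)=\int_{\iR^d}(H(\tau)\star f)\,g\,dx,\qquad f,g\ge0,\quad|f|_q\le1,\quad|g|_{r'}\le1.
\]
By scaling, every profile satisfies
\begin{equation}\label{profilebound}
0\le\Phi(\tau)\le C_H\tau^{-\beta}.
\end{equation}
In particular, convex profiles are nonincreasing and vanish at infinity. By Young's inequality, the profiles extend to a locally uniformly bounded family of holomorphic functions on $\mathrm{Re}\,\tau>0$. Since $K_\mu\ge0$, the norm $N(\mu)$ is the supremum of $\int\Phi\,d\mu$ over all profiles. The next result says that the convex ones suffice.

\begin{prop}\label{key}
For every finite measure $\mu\ge0$ on $(0,\infty)$,
\[
N(\mu)=\sup\Big\{\int\Phi\,d\mu:\ \Phi\ \mbox{is a convex profile}\Big\}.
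\]
\end{prop}
\begin{proof}
{\bf 1. Reduction to finite mixtures.} Let $\mu^j$ be the image of $\mu|_{(0,j]}$ under the map $\tau\mapsto\lceil j\tau\rceil/j$. Fatou's lemma, applied to each profile, gives $N(\mu)\le\liminf_jN(\mu^j)$. On the other hand, $\int\Phi\,d\mu^j\le\int\Phi\,d\mu$ for convex profiles, as they are nonincreasing. We may therefore assume that $K=K_\mu=\sum_{i=1}^mc_iH(\tau_i)$ with $c_i,\tau_i>0$.

{\bf 2. The endpoints.} Let $q=1$ and $r<\infty$, so that $N(\mu)=|K|_r$. The function $K$ is log-convex in $|x|^2$. Hence $g=(K/|K|_r)^{r-1}$ is convex in $|x|^2$. With $f=H(\varepsilon)$, the profile
\[
\Phi_{f,g}(\tau)=\int H(1,x)\,g\big(\sqrt{\tau+\varepsilon}\,x\big)\,dx
\]
is convex, and $\int\Phi_{f,g}\,d\mu\to|K|_r$ as $\varepsilon\to0$. The case $q>1$, $r=\infty$ follows by interchanging $f$ and $g$. For $q=1$, $r=\infty$ we have $N(\mu)=K(0)$ and take $f=g=H(\varepsilon)$. From now on $1<q<r<\infty$.

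{\bf 3. A damped problem.} For $\varepsilon>0$ put $\gamma(x)=e^{-\varepsilon|x|^2}$ and
\[
N_\varepsilon=\sup\Big\{\iint g(x)\gamma(x)K(x-y)\gamma(y)f(y)\,dy\,dx:\ f,g\ge0,\ |f|_q\le1,\ |g|_{r'}\le1\Big\}.
\]
By monotone convergence, $N_\varepsilon\uparrow N(\mu)$ as $\varepsilon\downarrow0$.

The Brascamp--Lieb--Luttinger inequality \cite{BLL} states that an integral $\iint\prod_jf_j(a_jx+b_jy)\,dy\,dx$, with $f_j\ge0$ and real $a_j,b_j$, does not decrease when every $f_j$ is replaced by its symmetric decreasing rearrangement. So there is a maximizing sequence $(f_j,g_j)$ of symmetric decreasing functions. A subsequence converges weakly in $L_q\times L_{r'}$ to a symmetric decreasing pair $(f,g)$. The functions $\gamma\,(K\star(\gamma f_j))$ converge pointwise and are bounded by a fixed multiple of $\gamma$, so they converge in $L_r$. Thus $(f,g)$ is a maximizer.

Set $F=\gamma f$, $G=\gamma g$, $U=K\star F$ and $V=K\star G$. The equality case of H\"older's inequality shows that $g$ is a multiple of $(\gamma U)^{r-1}$ and $f$ is a multiple of $(\gamma V)^{q'-1}$. Hence, with constants $c,c'>0$,
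\begin{equation}\label{EL}
G=c\,\gamma^{r}U^{r-1},\qquad F=c'\gamma^{q'}V^{q'-1}.
\end{equation}

{\bf 4. The maximizers are log-convex in $|x|^2$.} Let $\Lambda=\max_i1/(4\tau_i)$. The functions $e^{\Lambda|x|^2}H(\tau_i,x-y)$ are log-convex in $x$, and therefore $U,V\in\cR_\Lambda$. By (\ref{EL}), $F$ and $G$ belong to $\cR_{\Lambda'}$ for some $\Lambda'$ and are bounded by a multiple of $\gamma$. Moreover,
\[
n_G=(r-1)n_U,\qquad p_G=r\varepsilon+(r-1)p_U\ge(r-1)(\varepsilon+p_U).
\]
Since $n_U\le\Lambda/2$, we get $\kappa(G)\le\Lambda/(2\varepsilon)$. In the same way $\kappa(F)$ is finite. Lemma \ref{flow} now gives $n_U\le\kappa(F)p_U$. Using $p_U\le\Lambda$, we obtain
\[
\frac{n_G}{p_G}\le\kappa(F)\,\frac{p_U}{\varepsilon+p_U}\le\frac\Lambda{\Lambda+\varepsilon}\,\kappa(F).
\]
The same argument applies to the second equation in (\ref{EL}). Thus
\[
\kappa(G)\le\frac\Lambda{\Lambda+\varepsilon}\,\kappa(F),\qquad\kappa(F)\le\frac\Lambda{\Lambda+\varepsilon}\,\kappa(G),
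\]
and so $\kappa(F)=\kappa(G)=0$.

{\bf 5. Conclusion.} Since $\gamma\le1$, the function $\Phi_{F,G}$ is a profile. It is convex by Lemma \ref{convex}, and $\int\Phi_{F,G}\,d\mu=N_\varepsilon$. Letting $\varepsilon\to0$ completes the proof.
\end{proof}

\begin{theorem}\label{comparison}
Let $d\in\iN$, $1\le q<r\le\infty$, and let $\mu\preceq\mu'$ be finite nonnegative measures on $(0,\infty)$. Then
\[
\|T_\mu\|_{q,r}\le\|T_{\mu'}\|_{q,r}.
\]
The inequality is strict if $\mu\ne\mu'$ and $0<\int\tau^{-\beta}d\mu<\infty$.
\end{theorem}
\begin{proof}
The first assertion follows from Proposition \ref{key} and (\ref{convexrep}).

For the second, take convex profiles $\Phi_j$ with $\int\Phi_j\,d\mu\to N(\mu)$. By Montel's theorem, a subsequence converges locally uniformly to a real analytic convex function $\Phi$ satisfying (\ref{profilebound}). Dominated convergence gives $\int\Phi\,d\mu=N(\mu)\in(0,\infty)$, and Fatou's lemma gives $\int\Phi\,d\mu'\le N(\mu')$. As $\Phi$ is nonzero and vanishes at infinity, it is not affine. Hence $\Phi''>0$ outside a discrete set. The function $I_{\mu'}-I_\mu$ is continuous, nonnegative and not identically zero. So (\ref{convexrep}) yields $\int\Phi\,d\mu<\int\Phi\,d\mu'$.
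\end{proof}

\section{General subdiffusion equations, sharp $L_r$-estimates}
\subsection{Best constants and the critical dimension case}
\begin{theorem}\label{main}
Let $(k,l)\in\mathcal{PC}$, $d\in\iN$ and $1\le q<r\le\infty$. Then for all $t>0$
\[
\max\big\{C_H\,L(t)^{-\beta},\ C_R\,k(t)^{\beta}\big\}\le\|S(t)\|_{q,r}\le C_R\,L(t)^{-\beta}.
\]
\end{theorem}
\begin{proof}
By (\ref{sub}), $S(t)=T_{\mu_t}$. We have $T_{\delta_a}=e^{a\Delta}$ and $T_{\cE_a}=(1-a\Delta)^{-1}$, so scaling gives $N(\delta_a)=C_Ha^{-\beta}$ and $N(\cE_a)=C_Ra^{-\beta}$. Now apply Theorem \ref{comparison} to the three relations in Lemma \ref{mixing}(iv).
\end{proof}

\begin{remark}\label{values}{\em
We do not know a closed formula for $C_R$ for all exponents, but it is explicit in the most common cases. For $q=1$, $r=2$ and $d\le3$, Plancherel's theorem gives
\[
C_H=(8\pi)^{-d/4},\qquad C_R=(4\pi)^{-d/4}\,\Gamma(2-d/2)^{1/2}.
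\]
For $d=q=1$ we have $C_R=\frac12(2/r)^{1/r}$, which is $\frac12$ for $r=\infty$. For $q=r'$, $C_R$ is the best constant in the Sobolev inequality $|f|_r^2\le C(|\nabla f|_2^2+|f|_2^2)$.
}\end{remark}

In the critical dimension we use the norm
\[
|f|_{r,\infty}=\sup_{0<|D|<\infty}|D|^{\frac1r-1}\int_D|f|\,dx
\]
on the weak $L_r$-space. Let $B_R$ denote the ball of radius $R$ about the origin.

\begin{theorem}\label{weak}
Let $(k,l)\in\mathcal{PC}$, $d\ge3$, $r=\frac d{d-2}$ and $C_W=\big(2(d-2)|B_1|^{2/d}\big)^{-1}$. Then
\[
C_W\,k(t)\le\sup_{|u_0|_1\le1}|S(t)u_0|_{r,\infty}\le C_W\,L(t)^{-1},\qquad t>0.
\]
\end{theorem}
\begin{proof}
Since $Z(t)$ is symmetric decreasing, the supremum equals $\sup_{R>0}|B_R|^{-2/d}\int_{B_R}Z(t)$. The function $\Psi(\tau)=\int_{B_1}H(\tau)$ decreases to zero. Integrating the Newtonian kernel over $B_1$ gives
\[
\int_0^\infty\tau\,|\Psi'(\tau)|\,d\tau=\int_0^\infty\Psi(\tau)\,d\tau=\frac1{2(d-2)}.
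\]
By (\ref{sub}),
\[
R^{-2}\int_{B_R}Z(t)\,dx=\int_0^\infty|\Psi'(\tau)|\,R^{-2}\mu_t((0,R^2\tau])\,d\tau.
\]
Lemma \ref{mixing} shows that $1-e^{-R^2\tau k(t)}\le\mu_t((0,R^2\tau])\le R^2\tau/L(t)$. This gives the upper bound at once, and the lower bound on letting $R\to0$.
\end{proof}

\begin{remark}{\em
Theorem \ref{main} carries over to the fully non-local equations of \cite{KSZ}, \cite{PV}, where $-\Delta$ is replaced by $(-\Delta)^\sigma$, $0<\sigma<1$. One makes the same replacement in $C_H$ and $C_R$, and replaces $\beta$ by $\beta/\sigma$. Indeed, $e^{-\tau(-\Delta)^\sigma}=T_{\eta_\tau}$, where $(\eta_\tau)$ is the one-sided stable convolution semigroup. The function $\Phi(\rho)=(a-\rho)_+$ satisfies
\[
\Phi(\rho+\rho_1+\rho_2)-\Phi(\rho+\rho_1)-\Phi(\rho+\rho_2)+\Phi(\rho)\ge0,\qquad\rho,\rho_1,\rho_2\ge0.
\]
Integrating against $\eta_\tau\otimes\eta_h\otimes\eta_h$ shows that the continuous function $\tau\mapsto I_{\eta_\tau}(a)$ is convex. It vanishes at infinity. By (\ref{convexrep}), the map $\mu\mapsto\int\eta_\tau\,d\mu(\tau)$ preserves $\preceq$, and Theorem \ref{comparison} applies.
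}\end{remark}

\subsection{Large time behaviour and extremal kernels}
\begin{theorem}\label{extremal}
Let $(k,l)\in\mathcal{PC}$, assume (\ref{range}), and put $c(t)=L(t)^\beta\|S(t)\|_{q,r}$. As $t\to\infty$,
\begin{itemize}
\item[(i)] $c(t)\to C_R$ if and only if $k(t)L(t)\to1$;
\item[(ii)] $c(t)\to C_H$ if and only if $k(t)L(t)\to0$.
\end{itemize}
\end{theorem}
\begin{proof}
{\bf 1. Rescaling.} Let $\bar\mu_t$ be the image of $\mu_t$ under $\tau\mapsto\tau/L(t)$, and let $P_t(\tau)=\bar\mu_t((0,\tau])$. Then $c(t)=N(\bar\mu_t)$. By Lemma \ref{mixing}(iii), $P_t(\tau)\le\tau$, and the measures $\bar\mu_t$ have uniformly exponential tails. They are therefore tight in $(0,\infty)$, and weak convergence implies convergence of their positive moments. Every weak limit point $\mu$ is a probability measure with mean one and $\delta_1\preceq\mu\preceq\cE_1$.

{\bf 2. The two limit laws.} We claim that
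\begin{equation}\label{DK}
\bar\mu_t\to\cE_1\ \Longrightarrow\ kL\to1,\qquad\qquad\bar\mu_t\to\delta_1\ \Longleftrightarrow\ kL\to0.
\end{equation}
These statements are of Darling--Kac type \cite{DK}. We derive them from Karamata's Tauberian theorem \cite[Section XIII.5]{Fe}.

If $\bar\mu_t\to\cE_1$, convergence of the second moments gives $1\ast l\ast l\sim L^2$. Since
\[
L(t)^2-(1\ast l\ast l)(t)\ge\big(L(t)-L(t/2)\big)^2,
\]
the monotone function $L$ is slowly varying. Hence $\hat k(\lambda)=1/(\lambda\hat l(\lambda))\sim1/(\lambda L(1/\lambda))$ as $\lambda\to0$. As $k$ is monotone, it follows that $k\sim1/L$.

If $\bar\mu_t\to\delta_1$, then $e^{-k(t)L(t)/2}\ge1-P_t(1/2)\to1$ by Lemma \ref{mixing}(i), so $kL\to0$. Conversely, let $kL\to0$ and put $J=1\ast k$. From $t=(J\ast l)(t)\le J(t)L(t)$ we get $tk(t)/J(t)\to0$, so $J$ is slowly varying. Thus $\hat l(\lambda)\sim1/(\lambda J(1/\lambda))$, which yields
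\[
L(t)\sim\frac t{J(t)},\qquad(1\ast l\ast l)(t)\sim\frac{t^2}{2J(t)^2}.
\]
The variance of $\bar\mu_t$ therefore tends to zero. This proves (\ref{DK}).

{\bf 3. Proof of (i).} Sufficiency follows from Theorem \ref{main}. Suppose that $c(t)\to C_R$ and that $\bar\mu_t\to\mu$ along a sequence $t\to\infty$. By (\ref{DK}), it is enough to show that $\mu=\cE_1$.

Let first $\beta<1$. We have $\|\partial_\tau e^{\tau\Delta}\|_{q,r}=C\tau^{-1-\beta}$, so integration by parts gives
\[
\|T_{\bar\mu_t}-T_\mu\|_{q,r}\le C\int_0^\infty\big|P_t(\tau)-\mu((0,\tau])\big|\,\tau^{-1-\beta}d\tau.
\]
The integrand is at most $\min\{\tau,1\}\tau^{-1-\beta}$, and the integral tends to zero along the sequence. So $N(\mu)=C_R=N(\cE_1)$. Since $\int\tau^{-\beta}d\mu<\infty$, the strict part of Theorem \ref{comparison} gives $\mu=\cE_1$.

Now let $\beta=1$. Every profile satisfies $\int_0^\infty\Phi(\tau)e^{-\tau/a}d\tau\le aN(\cE_a)=C_R$. Letting $a\to\infty$, we find for convex profiles that
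\[
\int_0^\infty\frac{a^2}2\,\Phi''(a)\,da=\int_0^\infty\Phi(\tau)\,d\tau\le C_R.
\]
Proposition \ref{key} and (\ref{convexrep}) then give $c(t)\le C_R\sup_{a>0}2a^{-2}I_{\bar\mu_t}(a)$. On the other hand,
\[
2a^{-2}I_{\bar\mu_t}(a)\le2a^{-2}(a-1+e^{-a}),
\]
and on each interval $[a_0,\infty)$, $a_0>0$, the right-hand side has supremum less than one. So there are $a_t\to0$ with $2a_t^{-2}\int_0^{a_t}P_t\to1$, and hence $\tau_t\to0$ with $P_t(\tau_t)/\tau_t\to1$. By Lemma \ref{mixing}(i),
\[
1-P_t(\tau)\le\big(1-P_t(\tau_t)\big)^{\lfloor\tau/\tau_t\rfloor}\to e^{-\tau}.
\]
Thus $\mu((\tau,\infty))\le e^{-\tau}$ for all $\tau$. Since $\mu$ has mean one, $\mu=\cE_1$.

{\bf 4. Proof of (ii).} Suppose that $c(t)\to C_H$. The functional $N$ is a supremum of integrals of nonnegative continuous functions, so it is weakly lower semicontinuous. Every limit point $\mu$ therefore satisfies $N(\mu)\le N(\delta_1)$. Theorem \ref{comparison} gives $\mu=\delta_1$, and (\ref{DK}) gives $kL\to0$.

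Conversely, let $kL\to0$. Then $\bar\mu_t\to\delta_1$, and $\eta=-\log(1-P_t(1/2))$ tends to zero. For $0<\tau\le1/2$ put $m=\lfloor1/(2\tau)\rfloor\ge1/(4\tau)$. Lemma \ref{mixing}(i) yields $e^{-\eta}\le(1-P_t(\tau))^m$, so that
\[
P_t(\tau)\le\eta/m\le4\eta\tau\le8\eta(1-e^{-\tau}).
\]
Hence $\bar\mu_t|_{(0,1/2]}\preceq8\eta\,\cE_1$. By Theorem \ref{comparison} and the triangle inequality,
\[
C_H\le c(t)\le8\eta\,C_R+C_H\int_{(1/2,\infty)}\tau^{-\beta}d\bar\mu_t(\tau),
\]
and the right-hand side tends to $C_H$.
\end{proof}

For $q=1$, every nonnegative datum attains the operator norm asymptotically.

\begin{corollary}\label{datum}
Let $q=1$, $\beta<1$, $l\notin L_1(\iR_+)$, $u_0\in L_1(\iR^d)$ and $M=\int u_0$. Then
\[
L(t)^\beta|S(t)u_0|_r=|M|\,c(t)+o(1),\qquad t\to\infty.
\]
\end{corollary}
\begin{proof}
By the classical asymptotics for the heat equation, $\omega(\tau)=\tau^\beta|H(\tau)\star u_0-MH(\tau)|_r$ is bounded and tends to zero at infinity. The bound $P_t(\tau)\le\tau$ makes $\tau^{-\beta}$ uniformly integrable with respect to the $\bar\mu_t$. Since $L(t)\to\infty$,
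\[
L(t)^\beta|S(t)u_0-MZ(t)|_r\le\int\omega(L(t)\tau)\,\tau^{-\beta}d\bar\mu_t(\tau)\to0.
\]
It remains to note that $|Z(t)|_r=\|S(t)\|_{1,r}$.
\end{proof}

\begin{example}Time-fractional diffusion. {\em Here $L=g_{1+\alpha}$, and Theorem \ref{main} gives
\[
C_R\,\Gamma(1-\alpha)^{-\beta}\,t^{-\alpha\beta}\le\|S(t)\|_{q,r}\le C_R\,\Gamma(1+\alpha)^\beta\,t^{-\alpha\beta}.
\]
Under (\ref{range}), the ratio of the two sides tends to one as $\alpha\to0$. So $C_R$ is already optimal within this family.
}\end{example}

\begin{example}Ultraslow diffusion. {\em For the pair (\ref{ultra}), $L(t)\sim\log t$ and $k(t)\sim1/\log t$. Under (\ref{range}) we get $\|S(t)\|_{q,r}\sim C_R(\log t)^{-\beta}$. This kernel also shows that $C_W$ is optimal in both inequalities of Theorem \ref{weak}.
}\end{example}

\begin{example}The interchanged pair. {\em If the kernels in (\ref{ultra}) are interchanged, then $k(t)\sim1/t$ and $L(t)\sim t/\log t$, see \cite[Example 4.4]{KSVZ}. Hence $kL\to0$, and $C_H$ is optimal. For $d\le3$ and $M\ne0$, Corollary \ref{datum} gives
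\[
|S(t)u_0|_2\sim|M|\Big(\frac{\log t}{8\pi t}\Big)^{d/4}.
\]
The rate $t^{-d/4}$ stated in that example therefore needs a logarithmic correction.
}\end{example}

\section{Decay estimates for weak solutions}
We now consider
\begin{equation}\label{Aeq}
\partial_t\big(k\ast[u-u_0]\big)-\dv\big(A(t,x)\nabla u\big)=0,\qquad t>0,\ x\in\iR^d,
\end{equation}
with $(k,l)\in\mathcal{PC}$, $u_0\in L_2(\iR^d)$ and the following hypothesis.
\begin{itemize}
\item[{\bf($\mathcal A$)}] $A\in L_\infty((0,T)\times\iR^d;\iR^{d\times d})$ for all $T>0$, and there is $\nu>0$ with $(A\xi|\xi)\ge\nu|\xi|^2$ a.e., for all $\xi\in\iR^d$.
\end{itemize}
A function $u$ is a weak solution if, for every $T>0$, it belongs to $L_2([0,T];H^1_2(\iR^d))$ and
\[
\int_0^T\!\!\int_{\iR^d}\Big(-\eta_t\,\big(k\ast[u-u_0]\big)+(A\nabla u|\nabla\eta)\Big)\,dx\,dt=0
\]
for all $\eta\in H^1_2([0,T];L_2(\iR^d))\cap L_2([0,T];H^1_2(\iR^d))$ with $\eta(T)=0$. There is exactly one weak solution \cite[Theorem 3.1]{Za}.

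\begin{theorem}\label{rough}
Assume $(k,l)\in\mathcal{PC}$, ($\mathcal A$) and (\ref{range}). If $u_0\in L_2(\iR^d)\cap L_q(\iR^d)$, the weak solution of (\ref{Aeq}) satisfies
\[
|u(t)|_r\le C_R\,\big(\nu L(t)\big)^{-\beta}|u_0|_q,\qquad\mbox{a.a.}\ t>0.
\]
If $d\ge3$ and $u_0\in L_2(\iR^d)\cap L_1(\iR^d)$, then
\[
|u(t)|_{\frac d{d-2},\infty}\le C_W\,\big(\nu L(t)\big)^{-1}|u_0|_1,\qquad\mbox{a.a.}\ t>0.
\]
Neither constant can be replaced by a smaller one valid for all kernels.
\end{theorem}

The proof follows the classical scheme of elliptic symmetrization and implicit time discretization, see \cite{Va}. Let $f^*$ be the symmetric decreasing rearrangement of $|f|$, and let $D^*$ be the centered ball with the same measure as $D$. For symmetric decreasing $g$ we write $f\prec g$ if
\[
\int_D|f|\le\int_{D^*}g\qquad\mbox{whenever}\ |D|<\infty.
\]
This relation is preserved by linear combinations with nonnegative coefficients and by $L_2$-limits. It implies $|f|_r\le|g|_r$ and $|f|_{r,\infty}\le|g|_{r,\infty}$.

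\begin{lemma}\label{elliptic}
Let $\lambda>0$, and let $a\in L_\infty(\iR^d;\iR^{d\times d})$ satisfy $(a\xi|\xi)\ge|\xi|^2$. Let $f,g\in L_2(\iR^d)$ with $f\prec g$. If $y\in H^1_2(\iR^d)$ solves $\lambda y-\dv(a\nabla y)=f$, then $y\prec(\lambda-\Delta)^{-1}g$.
\end{lemma}
\begin{proof}
Let $y_R$ and $z_R$ solve
\[
\lambda y_R-\dv(a\nabla y_R)=f,\qquad\lambda z_R-\Delta z_R=(f\chi_{B_R})^*
\]
in $B_R$ with zero boundary values, and extend them by zero. Talenti's comparison theorem with a zero order term states that $y_R\prec z_R$, see \cite{ATL}, \cite{Va}. The maximum principle gives $z_R\le(\lambda-\Delta)^{-1}f^*$, and $y_R\to y$ in $H^1_2$ by C\'ea's lemma. So $y\prec(\lambda-\Delta)^{-1}f^*$. Finally, $\psi=(\lambda-\Delta)^{-1}\chi_{B_\rho}$ is symmetric decreasing, and therefore
\[
\int_{B_\rho}(\lambda-\Delta)^{-1}(g-f^*)=\int(g-f^*)\psi\ge0
\]
for every $\rho>0$.
\end{proof}

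\noindent{\em Proof of Theorem \ref{rough}.} A dilation in $x$ reduces the problem to $\nu=1$. Fix $T>0$.

{\bf 1. Step kernels.} Take $h>0$ so small that $k(h)>0$. Put $k_h(t)=k((j+1)h)$ for $jh\le t<(j+1)h$, and $a_j=k(jh)-k((j+1)h)\ge0$ for $j\ge1$. Then $k_h\le k$, and $k_h\to k$ in $L_1([0,T])$ as $h\to0$. With $k_h$ in place of $k$, equation (\ref{Aeq}) becomes
\begin{equation}\label{step}
k(h)u_h(t)-\dv\big(A(t)\nabla u_h(t)\big)=k_h(t)u_0+\sum_{1\le j\le t/h}a_j\,u_h(t-jh).
\end{equation}
The coefficients on the right are nonnegative and sum to $k(h)$. The Lax--Milgram lemma determines a measurable $H^1_2$-valued solution $u_h$ successively on the intervals $[jh,(j+1)h)$. Define $v_h$ in the same way, with $A=I$ and datum $u_0^*$. By Lemma \ref{elliptic} and induction, $v_h(t)$ is symmetric decreasing and
\begin{equation}\label{prec}
u_h(t)\prec v_h(t),\qquad\mbox{a.a.}\ t\in(0,T).
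\end{equation}

{\bf 2. Passage to the limit.} Let $e(t)=|u_h(t)|_2^2$ and $e_0=|u_0|_2^2$. Test (\ref{step}) with $u_h(t)$ and use $2(f|g)\le|f|_2^2+|g|_2^2$. This gives
\[
k(h)e(t)+2|\nabla u_h(t)|_2^2\le k_h(t)e_0+\sum_{1\le j\le t/h}a_j\,e(t-jh).
\]
By induction, $e\le e_0$. The same inequality can be written as $\partial_t(k_h\ast[e-e_0])+2|\nabla u_h|_2^2\le0$. Integrating it, we find
\[
2\int_0^T|\nabla u_h|_2^2\,dt\le e_0\,(1\ast k)(T).
\]
So $u_h$ is bounded in $L_2([0,T];H^1_2)$. Since $k_h\to k$ in $L_1$, every weak limit point is a weak solution of (\ref{Aeq}) on $(0,T)$. By uniqueness, $u_h\rightharpoonup u$.

Likewise $v_h\rightharpoonup v$, where $v$ is the weak solution for $A=I$ and datum $u_0^*$. Its spatial Fourier transform solves $\tilde v+|\xi|^2\,l\ast\tilde v=\widetilde{u_0^*}$, and so $v(t)=S(t)u_0^*$.

{\bf 3. Conclusion.} The pairs satisfying (\ref{prec}) form a closed convex subset of $L_2([0,T];L_2)^2$. This set is weakly closed, so $u(t)\prec S(t)u_0^*$ for a.a.\ $t$. Both estimates now follow from Theorems \ref{main} and \ref{weak}, because $|u_0^*|_q=|u_0|_q$. Optimality is seen by taking $A=\nu I$ and the pair (\ref{ultra}).\hfill$\square$

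\medbreak
For $u_0\in L_1\cap L_2$ and $k=g_{1-\alpha}$, Theorem \ref{rough} and Remark \ref{values} give
\[
|u(t)|_2\le\Gamma\Big(2-\frac d2\Big)^{1/2}\Big(\frac{\Gamma(1+\alpha)}{4\pi\nu\,t^\alpha}\Big)^{d/4}|u_0|_1,\qquad d\le3.
\]
They also give the rate $t^{-\alpha}$ in $L_{2,\infty}$ for $d=4$, and in $L_2$ for $d\ge5$ with $q=2d/(d+4)$. For bounded coefficients, the exponent $\alpha d/(d+4)$ is therefore not optimal in any dimension.

\begin{remark}{\em
Our constants do not depend on the upper bound for $A$. Still, some restriction at infinity is needed. The statement of \cite[Theorem 6.1]{KSVZ} assumes only that $A$ is locally bounded and that $|\nabla u|$ and $u^2$ are integrable on $(0,T)\times\iR^d$. In that generality solutions may grow, as the following example shows.

Let $d\ge3$, write $x=(x_1,x')$, and put
\[
\zeta=e^{-x_1}+e^{2x_1}|x'|^2,\qquad v=e^{-\zeta},\qquad X=\big(1,-\tfrac32x'\big),\qquad m=\tfrac32(d-1).
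\]
Then $(X|\nabla v)=\zeta v>0$, and
\[
|\nabla v|\le C(1+e^{x_1})e^{-\zeta/2},\qquad|v-\Delta v|\le C(1+e^{2x_1})e^{-\zeta/2}.
\]
In particular $v$, $v^2$ and $|\nabla v|$ are integrable. In the coordinates $(x_1,y)$, $y=e^{3x_1/2}x'$, we have $\dv(bX)=e^{mx_1}\partial_{x_1}(e^{-mx_1}b)$ for smooth $b$. Since $m>2$, the function $g=e^{-mx_1}(v-\Delta v)$ is dominated by an integrable function of $x_1$ alone. Hence
\[
b=e^{mx_1}\Big(C'+\int_0^{x_1}g(\rho,y)\,d\rho\Big)
\]
is positive for large $C'$, and $\dv(bX)=v-\Delta v$. The smooth symmetric matrix $A=I+\frac b{\zeta v}X\otimes X$ satisfies $A\ge I$ and $\dv(A\nabla v)=v$. With the Mittag-Leffler function $E_\alpha$, the function $u=E_\alpha(t^\alpha)v$ solves the time-fractional equation and grows exponentially.
}\end{remark}

\begin{thebibliography}{99}
{\footnotesize
\bibitem{ATL} Alvino, A.; Trombetti, G.; Lions, P.-L.: Comparison results for elliptic and parabolic equations via Schwarz symmetrization. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 7} (1990), 37--65.
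\bibitem{Be} Beckner, W.: Inequalities in Fourier analysis. Ann. of Math. {\bf 102} (1975), 159--182.
\bibitem{BL} Brascamp, H. J.; Lieb, E. H.: Best constants in Young's inequality, its converse, and its generalization to more than three functions. Adv. Math. {\bf 20} (1976), 151--173.
\bibitem{BLL} Brascamp, H. J.; Lieb, E. H.; Luttinger, J. M.: A general rearrangement inequality for multiple integrals. J. Funct. Anal. {\bf 17} (1974), 227--237.
\bibitem{CL} Carlen, E. A.; Loss, M.: Optimal smoothing and decay estimates for viscously damped conservation laws, with applications to the 2-D Navier--Stokes equation. Duke Math. J. {\bf 81} (1995), 135--157.
\bibitem{CKKW} Chen, Z.-Q.; Kim, P.; Kumagai, T.; Wang, J.: Heat kernel estimates for time fractional equations. Forum Math. {\bf 30} (2018), 1163--1192.
\bibitem{CK} Cho, S.; Kim, P.: Estimates on the tail probabilities of subordinators and applications to general time fractional equations. Stochastic Process. Appl. {\bf 130} (2020), 4392--4443.
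\bibitem{CQW} Cort\'azar, C.; Quir\'os, F.; Wolanski, N.: A heat equation with memory: large-time behavior. J. Funct. Anal. {\bf 281} (2021), 109174.
\bibitem{DK} Darling, D. A.; Kac, M.: On occupation times for Markoff processes. Trans. Amer. Math. Soc. {\bf 84} (1957), 444--458.
\bibitem{ENT} Eskenazis, A.; Nayar, P.; Tkocz, T.: Gaussian mixtures: entropy and geometric inequalities. Ann. Probab. {\bf 46} (2018), 2908--2945.
\bibitem{Fe} Feller, W.: {\em An introduction to probability theory and its applications.} Vol. II, second edition. Wiley, New York, 1971.
\bibitem{Ig} Ignat, L. I.: Energy methods and optimal decay for time-fractional equations. Preprint, arXiv:2611.07185 (2026).
\bibitem{KSVZ} Kemppainen, J.; Siljander, J.; Vergara, V.; Zacher, R.: Decay estimates for time-fractional and other non-local in time subdiffusion equations in $\iR^d$. Math. Ann. {\bf 366} (2016), 941--979. Statements and numbering are quoted from arXiv:1403.1737 (March 2014).
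\bibitem{KSZ} Kemppainen, J.; Siljander, J.; Zacher, R.: Representation of solutions and large-time behavior for fully nonlocal diffusion equations. J. Differential Equations {\bf 263} (2017), 149--201.
\bibitem{Ko} Korevaar, N. J.: Convex solutions to nonlinear elliptic and parabolic boundary value problems. Indiana Univ. Math. J. {\bf 32} (1983), 603--614.
\bibitem{Lieb} Lieb, E. H.: Gaussian kernels have only Gaussian maximizers. Invent. Math. {\bf 102} (1990), 179--208.
\bibitem{MP} Marshall, A. W.; Proschan, F.: Classes of distributions applicable in replacement with renewal theory implications. Proc. Sixth Berkeley Symp. Math. Statist. Probab., Vol. I (1972), 395--415.
\bibitem{PV} Pozo, J. C.; Vergara, V.: Fundamental solutions and decay of fully non-local problems. Discrete Contin. Dyn. Syst. {\bf 39} (2019), 639--666.
\bibitem{Pr} Pr\"uss, J.: {\em Evolutionary integral equations and applications.} Birkh\"auser, Basel, 1993.
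\bibitem{Si} Simon, T.: Comparing Fr\'echet and positive stable laws. Electron. J. Probab. {\bf 19} (2014), no. 16.
\bibitem{Va} V\'azquez, J. L.: Symmetrization and mass comparison for degenerate nonlinear parabolic and related elliptic equations. Adv. Nonlinear Stud. {\bf 5} (2005), 87--131.
\bibitem{VZ} Vergara, V.; Zacher, R.: Optimal decay estimates for time-fractional and other nonlocal subdiffusion equations via energy methods. SIAM J. Math. Anal. {\bf 47} (2015), 210--239.
\bibitem{Za} Zacher, R.: Weak solutions of abstract evolutionary integro-differential equations in Hilbert spaces. Funkcial. Ekvac. {\bf 52} (2009), 1--18.
}
\end{thebibliography}
\end{document}
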